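\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Leray}{\mathbb{P}}
\newcommand{\Dom}{\mathscr{D}}
\newcommand{\Sub}{\mathscr{S}}
\newcommand{\Sol}{\mathbf{S}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Mixing solutions as vanishing diffusion limits\\ for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

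\begin{document}
\maketitle

\begin{abstract}
We prove an h-principle for smooth flows in porous media. Every subsolution with continuous density for positive times, such as the linearly degraded mixing zone of an unstable Muskat interface, is a weak limit of smooth flows with vanishing diffusion that obey Darcy's law up to a uniformly vanishing force. On the torus, with the force measured in $L^q$, the limits are exactly the subsolutions, and for a generic fixed force all of them are attained along subsequences. As an application we construct a fixed two-phase datum near the flat interface and a fixed, arbitrarily small, continuous force for which vanishing diffusion approximates every speed of growth of the mixing zone, with anomalous dissipation of order one.
\end{abstract}

\section{Introduction}

We consider two incompressible fluids with the same viscosity and different densities, driven by gravity through a porous medium. We normalize the densities to $\pm1$ and the physical constants to $1$. We allow for a diffusivity $\kappa\geq0$ and for a residual force $g$ in Darcy's law. The motion then obeys the \textbf{IPM} system
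\begin{align}
\partial_t\rho+\Div(\rho u)&=\kappa\Delta\rho,\label{IPM1}\\
\Div u&=0,\label{IPM2}\\
u&=-\nabla p-\rho e+g,\label{IPM3}
\end{align}
in $\Dom\times(0,T)$, where $e=e_d$ points upwards and $d\geq2$. The domain $\Dom$ is $\R^d$, the torus $\T^d=\R^d/\Z^d$, or a product of lines and circles. All unknowns, including $p$, have the periodicity of $\Dom$. \emph{Smooth} always means $C^\infty$ with bounded derivatives of all orders, and \emph{stratified} means independent of $x_1,\dots,x_{d-1}$.

The \textbf{Muskat problem} corresponds to $\kappa=0$, $g=0$ and a two-phase datum $|\rho_0|=1$. When the heavier fluid is on top, the evolution of the interface is ill-posed. Convex integration produces instead weak solutions in which the fluids interpenetrate in a mixing zone \cite{Sz12,CCF21}. Their coarse-grained behaviour is described by a subsolution. To compare densities at the coarse-grained level we use
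$$\|f\|_{-1}=\inf\{\|f_0\|_\infty+\|Z\|_\infty: f=f_0+\Div Z\},\qquad \dd(\rho,\rho')=\sup_t\|\rho(t)-\rho'(t)\|_{-1}.$$
Mollification at scale $\ell$ changes $f$ by at most $C\ell\|f\|_\infty$ in this norm. On bounded subsets of $L^\infty$, convergence in this norm implies weak* convergence, and on $\T^d$ the two are equivalent. Let $(\Y,\dd)$ be the space of $\|\cdot\|_{-1}$-continuous curves with $|\rho|\le1$.

\begin{defi}[Subsolution, \cite{Sz12}]
A triple $(\rho,u,m)$ with $\rho\in\Y$ and $u,m\in L^2_{\rm loc}$ is a \textbf{subsolution} with force $g$ if $\partial_t\rho+\Div m=0$, if \eqref{IPM2} and \eqref{IPM3} hold, and if almost everywhere
\begin{equation}\label{hull}
\Big|m-\rho u+\tfrac{1-\rho^2}{2}e\Big|\leq\tfrac{1-\rho^2}{2}-\eta
\end{equation}
with $\eta=0$. It is \textbf{$\eta$-strict} if \eqref{hull} holds with the given $\eta>0$.
\end{defi}

For $\eta=0$, condition \eqref{hull} says that $m=\rho u+(1-\rho^2)b$ with $b$ in the ball $\Ball=\{|b+\frac e2|\leq\frac12\}$. The basic example is the linearly degraded profile
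\begin{equation}\label{linear}
\rho=\frac{x_d}{ct}\ \text{ if }|x_d|<ct,\qquad \rho=\operatorname{sign}x_d\ \text{ otherwise},
\end{equation}
with $u=0$ and $b=-\frac c2e$. Every speed $0<c\leq2$ is allowed, and $c=2$ is the prediction of Otto \cite{Otto99}. Castro, Faraco and Mengual \cite{CFM19} proved that mixing solutions can be made to follow such a profile in every rectangle at every time, also around curved interfaces.

Mixing solutions are extremely irregular, and it is not clear from their construction that they have anything to do with an actual flow. Two questions arise. Which subsolutions are limits of smooth flows? Does a physical regularization single out one of them? Selection by vanishing diffusion is proposed as a problem in \cite[sec.~1.4]{CFG}. In \cite[sec.~1.4]{LVM} it is left open whether a subsolution describes an average of flows generated by vanishingly small initial perturbations.

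\textbf{The main results.} We answer these questions when Darcy's law is allowed an error that tends to zero.

\begin{thm}\label{thm1}
Let $(\rho,u,m)$ be a subsolution with zero force. Assume that $\rho$ is uniformly continuous and $u$ is bounded on $\Dom\times[t_0,T]$ for every $t_0>0$. Then for every $\eps>0$ there is $\kappa_0>0$ such that, for each $\kappa\in[0,\kappa_0]$, the system \eqref{IPM1}--\eqref{IPM3} has a smooth solution $(\tilde\rho,\tilde u)$ with a force $\tilde g$ satisfying
$$|\tilde\rho|\leq1,\qquad\|\tilde g\|_{L^\infty(\Dom\times[0,T])}\leq\eps,\qquad\dd(\tilde\rho,\rho)\leq\eps.$$
If $|\rho(0)|=1$, the data $\tilde\rho(0)$ converge strongly to $\rho(0)$ in $L^1_{\rm loc}$ as $\eps\to0$.
\end{thm}

\begin{Rem}
The theorem covers \eqref{linear} for all $0<c\le2$, the curved mixing zones of \cite{CCF21,CFM19}, and the entropy solutions of Otto's equation built in \cite{CFG}. It also covers compactly supported continuous perturbations of these, as long as they are subsolutions. The Baire argument of \cite{CFM19} can be run in the closure of such perturbations. Hence infinitely many degraded mixing solutions are limits of smooth flows with uniformly vanishing forces, and the convergence is strong because $|\rho|=1$.
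\end{Rem}

\begin{Rem}
Translate $\tilde\rho$ by a random vector whose law is a mollifier at scale $\sqrt\eps$. The expectation converges to $\rho$ uniformly on $\Dom\times[t_0,T]$. In this sense every subsolution in theorem \ref{thm1} is an ensemble average of smooth flows.
\end{Rem}

If the force is measured in $L^q$, the datum can be kept fixed and we obtain a complete description. On $\T^d$ and for $\kappa>0$ the system has a unique solution, whose density we denote by $\Sol_\kappa(\rho_0,g)\in\Y$ (lemma \ref{fixedkappa}). Let $\Sub(\rho_0,g)\subset\Y$ be the set of densities of subsolutions with datum $\rho_0$ and force $g$.

\begin{thm}\label{thm2}
Let $\rho_0$ be any measurable two-phase datum on $\T^d$, let $2\leq q<\infty$, and write $L^q=L^q(\T^d\times(0,T);\R^d)$.
\begin{enumerate}[(a)]
\item Let $g\in L^q$. Then $\rho\in\Sub(\rho_0,g)$ if and only if $\Sol_{\kappa_n}(\rho_0,g_n)\to\rho$ in $\Y$ for some $\kappa_n\downarrow0$ and some $g_n\to g$ in $L^q$.
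\item For every $g$ in a residual subset of $L^q$, the set of limit points of $\Sol_\kappa(\rho_0,g)$ as $\kappa\downarrow0$ is exactly $\Sub(\rho_0,g)$.
\item If $\partial_d\rho_0\not\equiv0$, then for these $g$ the family $\Sol_\kappa(\rho_0,g)$ has no limit as $\kappa\downarrow0$.
\end{enumerate}
\end{thm}

Thus the inequality \eqref{hull} is the only information that survives the limit. Selection also fails, by a macroscopic amount, for a fixed continuous force. Let $\rho_\flat=\operatorname{sign}x_d$, $|x_d|<\frac12$, be the flat datum on $\T^d$. Let $\Sub_\flat$ be the set of stratified elements of $\Sub(\rho_\flat,0)$.

\begin{thm}\label{thm3}
For every $\eps>0$ there are a stratified two-phase datum $\rho_0$ and a continuous force $g$, with
$$\|\rho_0-\rho_\flat\|_{L^1}\leq\eps,\qquad\|g\|_{L^\infty}\leq\eps,$$
such that the following holds for $\rho^\kappa=\Sol_\kappa(\rho_0,g)$. For every $\bar\rho\in\Sub_\flat$ there is a sequence $\kappa\downarrow0$ along which
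$$\dd(\rho^\kappa,\bar\rho)\leq\eps,\qquad 2\kappa\int_0^T\!\!\int_{\T^d}|\nabla\rho^\kappa|^2\geq\int_{\T^d}\big(1-\bar\rho(T)^2\big)-\eps.$$
\end{thm}

For $T\leq\frac14$ the set $\Sub_\flat$ contains \eqref{linear} for all $0<c\leq2$. So one datum and one force produce every speed of growth up to an error $\eps$, and a dissipation of at least $\frac83T-\eps$. A velocity of size $\eps$ acting on a passive scalar would move the interface by at most $\eps T$. Here the force only steers, and gravity does the mixing.

We state what is not proved. We do not remove the force, and we do not make it small in a H\"older norm. The vanishing diffusion limit for a fixed datum and $g=0$ is therefore not determined here. Our results show that whatever it selects is unstable under arbitrarily small perturbations of Darcy's law. The dissipation in theorem \ref{thm3} takes place close to the final time.

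Let us place the results in context. Convex integration for IPM began with C\'ordoba, Faraco and Gancedo \cite{CFG11}, and Sz\'ekelyhidi \cite{Sz12} found the relaxation \eqref{hull}. Subsolutions for curved interfaces were constructed in \cite{CCF21,FS18,CFM22,CFG}, and for different viscosities in \cite{Men22,LVM}. The h-principles in these works produce discontinuous weak solutions, and that of Isett and Vicol \cite{IV15} produces H\"older continuous ones. For $\kappa>0$, Menon and Otto \cite{MO05} proved upper bounds on the growth of the mixing zone. Lack of selection and anomalous dissipation are known for passive scalars in rough velocity fields of order one \cite{CCS23,HT}. The closest result in spirit is Shnirelman's theorem that an arbitrarily small force can steer one parallel Euler flow into another with the same energy and momentum, given enough time \cite{Shn99}.

The proof has two levels. At the first, one family of plane waves carries the flux $(1-\rho^2)b$ and leaves a small flux error. This follows the schemes with transported phases of \cite{DS13,IV15}. Convex integration would now iterate forever. Instead, we remove the error in finitely many steps, by arranging the two fluids in much thinner lanes that slide past each other. The use of thin streams goes back to Shnirelman's approximation of generalized flows \cite{Shn94}. The key point is that \emph{almost horizontal lanes generate almost no Darcy velocity}, so that a uniformly small force controls them completely. The large-scale flow tilts the lanes. We therefore keep winding them into new and finer ones, by a motion that stays almost horizontal throughout. The ``if'' part of theorem \ref{thm2}(a) is the compensated compactness argument of \cite{Sz12}, and the category argument in (b) is of the type introduced by Fort \cite{Fort}.

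\medskip
The paper is organized as follows. Section \ref{sec:scheme} contains the two-scale tools and the first level of the construction. In section \ref{sec:HP} we construct the lanes and prove the h-principle. Theorems \ref{thm1} and \ref{thm2} are proved in section \ref{sec:proof}, and theorem \ref{thm3} in section \ref{sec:flat}.

\section{Two-scale scheme for the IPM system}\label{sec:scheme}

Throughout, $O(\cdot)$ denotes a uniform bound whose constant depends only on objects fixed before the parameter in question.

\begin{defi}
A \textbf{state} is a smooth quadruple $(\rho,u,R,g)$ on $\Dom\times[0,T]$ that satisfies \eqref{IPM2}, \eqref{IPM3} and
$$\partial_t\rho+\Div(\rho u+R)=0.$$
\end{defi}

\subsection{Oscillating profiles}

\textbf{Plane waves.} For $\xi\neq0$ let
$$M(\xi)=\frac{(e\cdot\xi)\,\xi}{|\xi|^2}-e.$$
This is the Darcy velocity of a density wave of unit amplitude with normal $\xi$. It is orthogonal to $\xi$, and $|M(\xi)|$ is the sine of the angle between $\xi$ and $e$. Since $2M(\xi)+e$ is the reflection of $e$ in the line $\R\xi$, the vectors $M(\xi)$ with $\xi\in\Z^d\setminus\{0\}$ are dense in $\partial\Ball$.

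A \emph{phase} is a function $\Phi(x,t)$ with smooth first derivatives and $\inf|\nabla\Phi|>0$, which changes by an integer along each period of $\Dom$. We put $N=\nabla\Phi/|\nabla\Phi|^2$. A \emph{profile} is a smooth function $F(x,t,\phi)$ with $\phi\in\T$. Its mean in $\phi$ is $\av F$, and for a positive integer $\lambda$ we write $[F]_\lambda=F(x,t,\lambda\Phi(x,t))$. The force needed to balance the weight of a density $f(x)$ is measured by
$$\|f\|_*=\inf\{\|fe+\nabla\pi\|_\infty:\pi\text{ smooth}\}\leq\|f\|_\infty.$$

\begin{lema}\label{osc}
\begin{enumerate}[(a)]
\item Let $A$ be a vector profile with $A\cdot\nabla\Phi=0$. Put $\Omega=\lambda^{-1}[A\otimes N-N\otimes A]_\lambda$ and $v^i=\partial_j\Omega^{ij}$. Then
$$\Div v=0,\qquad v=[\partial_\phi A]_\lambda+O(\lambda^{-1}),\qquad\lambda\,v\cdot\nabla\Phi=-[\nabla_x\cdot A]_\lambda.$$
\item Let $S$ be a scalar profile with $\av S=0$. Then $\|[S]_\lambda\|_{-1}=O(\lambda^{-1})$, and $[S]_\lambda\,(e+M(\nabla\Phi))$ is a gradient up to $O(\lambda^{-1})$. In particular
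$$\|[S]_\lambda\|_*\leq\|S\|_\infty\|M(\nabla\Phi)\|_\infty+O(\lambda^{-1}).$$
\end{enumerate}
\end{lema}
\begin{proof}
(a) The first claim holds because $\Omega$ is antisymmetric, and the second follows from the chain rule. For the third, $v\cdot\nabla\Phi=\partial_j(\Omega^{ij}\partial_i\Phi)$ by antisymmetry, and $\Omega^{ij}\partial_i\Phi=-\lambda^{-1}[A^j]_\lambda$. Finally $\Div[A]_\lambda=[\nabla_x\cdot A]_\lambda$, since $\partial_\phi A\cdot\nabla\Phi=0$.

(b) Write $S=\partial_\phi\hat S$. Up to $O(\lambda^{-1})$ we have $[S]_\lambda=\Div(\lambda^{-1}[\hat SN]_\lambda)$ and $[S]_\lambda(e+M(\nabla\Phi))=\nabla(\lambda^{-1}[\hat S\,e\cdot N]_\lambda)$.
\end{proof}

\begin{lema}\label{twoscale}
Let $\Phi$ be independent of time, and let $A,v$ be as in lemma \ref{osc}(a). Let $\Theta$ be a profile solving
\begin{equation}\label{cell}
\mathsf D\Theta:=\partial_t\Theta+\partial_\phi A\cdot\nabla_x\Theta-(\nabla_x\cdot A)\,\partial_\phi\Theta=0.
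\end{equation}
If $\partial_tr+v\cdot\nabla r=0$ and $r=[\Theta]_\lambda$ initially, then $r=[\Theta]_\lambda+O(\lambda^{-1})$.
\end{lema}
\begin{proof}
By lemma \ref{osc}(a), $(\partial_t+v\cdot\nabla)[\Theta]_\lambda=(v-[\partial_\phi A]_\lambda)\cdot[\nabla_x\Theta]_\lambda=O(\lambda^{-1})$.
\end{proof}

\textbf{The lanes.} Let $0<\delta<\frac18$. Mollify at scale $\delta$ the square wave on $\T$ that equals $1$ for $|\zeta|<\frac14$ and $-1$ elsewhere, and call the result $\sigma$. Then $\int\sigma=0$, $|\sigma|\leq1$, and $|\sigma|=1$ outside a set of measure $4\delta$. Let $\Sigma$ be a periodic primitive of $\sigma$. For $|r|<1$ the relation
\begin{equation}\label{label}
\phi=\zeta+r\Sigma(\zeta)
\end{equation}
is a diffeomorphism of $\T$, with Jacobian $J=1+r\sigma(\zeta)\in[1-|r|,2]$. It defines the \emph{lane label} $\zeta(r,\phi)$ and the profile
$$P(r,\phi)=\sigma(\zeta(r,\phi)).$$
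We have $|P|\leq1$, and $|P|=1$ outside a set of $\phi$ of measure $8\delta$. Moreover $\av P=\varkappa r$, where $\varkappa=\int\sigma^2\in[1-4\delta,1]$.

\subsection{Reduction of the flux error}

In the next statement it is essential that $\eta'$ does not depend on $\eps$.

\begin{prop}\label{levelone}
For every $0<\eta\leq\frac12$ there is $\eta'\in(0,\eta]$ with the following property. Let $(\rho,u,R,g)$ be a state with
$$|\rho|\leq1-\eta,\qquad R=(1-\rho^2)b+E,\qquad|b+\tfrac e2|\leq\tfrac12-\eta,$$
where $b$ is smooth. For every $\eps>0$ there is a state $(\rho',u',R',g')$ with $\rho'=\rho$ at $t=0$ and $t=T$, and
$$|\rho'|\leq1-\eta',\qquad|R'-E|+|g'-g|\leq\eps,\qquad\dd(\rho',\rho)\leq\eps.$$
\end{prop}

\begin{proof}
\textbf{Step 1. The amplitudes.} Let $\beta>0$ be small, and take $\delta=\beta\eta/8$ and $\eta'=\beta\eta/4$. Set
$$\theta=(1-\beta)\big(P(\rho,\phi)-\varkappa\rho\big),\qquad w=\av{\theta^2}.$$
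Then $\av\theta=0$. For $0\leq a\leq1$, writing $a'=a(1-\beta)$,
\begin{equation}\label{room}
|\rho+a\theta|\leq(1-\eta)(1-a'\varkappa)+a'\leq1-\beta\eta+4\delta=1-2\eta'.
\end{equation}
Choose $\chi\in C_c^\infty((0,1);[0,1])$ with $\int\chi^2\geq1-\beta$. Since $w=(1-\beta)^2(1-\rho^2+O(\delta))$, we can fix $\beta=\beta(\eta)$ so that
$$b^*=\frac{(1-\rho^2)\,b}{w\int\chi^2}\qquad\text{satisfies}\qquad|b^*+\tfrac e2|\leq\tfrac{1-\eta}2.$$
This closed ball lies in the interior of the convex hull of finitely many vectors $M_j=M(\xi_j)$ with $\xi_j\in\Z^d\setminus\{0\}$. Hence $b^*=\sum_jc_jM_j$, with smooth weights $c_j(x,t)$ that are bounded away from zero and have sum $1$. (Locally on the ball such weights can be taken affine in $b^*$, and a partition of unity glues them.) For $s\in[0,1]$ define
$$a_j(x,t,s)=\chi\Big(\frac{s-c_1-\dots-c_{j-1}}{c_j}\Big),\qquad Z(x,t,s)=\int_0^s\Big(w\sum_ja_j^2M_j-(1-\rho^2)b\Big)\dif s'.$$
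The $a_j$ have disjoint supports and vanish near $s=0,1$. By the choice of $b^*$, also $Z=0$ at $s=0,1$. So both extend to smooth $1$-periodic functions of $s$. We evaluate them at $s=t/\tau$, where $\tau$ is small and $T/\tau$ is an integer.

\textbf{Step 2. The perturbation.} On each interval $[i\tau,(i+1)\tau]$ let $\Phi_j$ solve $\partial_t\Phi_j+u\cdot\nabla\Phi_j=0$ with $\Phi_j=\xi_j\cdot x$ at $t=i\tau$. Then $\nabla\Phi_j=\xi_j+O(\tau)$. Write $\theta=\partial_\phi\hat\theta$. In the $j$-th term of each sum below, brackets refer to the phase $\Phi_j$. Let $\Omega_j$ be given by lemma \ref{osc}(a) for $A=a_j\hat\theta M(\nabla\Phi_j)$, and put
$$\Omega=\sum_j\Omega_j,\qquad Y=\lambda^{-1}\sum_j[a_j\hat\theta N_j]_\lambda.$$
We define
$$\rho^o=\Div Y,\qquad u^o=\Div\Omega,\qquad\rho^c=-\tau\nabla_x\cdot Z,$$
and $\rho'=\rho+\rho^o+\rho^c$, $u'=u+u^o$. These functions are smooth, because $a_j$ vanishes near the times at which $\Phi_j$ is reset. We have $\rho^c=O(\tau)$ and, up to $O(\lambda^{-1})$,
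$$\rho^o=\sum_j[a_j\theta]_\lambda,\qquad u^o=\sum_j[a_j\theta]_\lambda M(\nabla\Phi_j).$$
We take first $\tau$ small and then $\lambda$ large. The bound on $|\rho'|$ follows from \eqref{room}, and the claims on $\dd(\rho',\rho)$ and on $t=0,T$ are immediate. By lemma \ref{osc}(b), $u^o+(\rho^o+\rho^c)e$ is a gradient up to $O(\tau)+O(\lambda^{-1})$. We let $g'-g$ be this remainder.

\textbf{Step 3. The new flux error.} Since $\Div u=0$ and $\Omega$ is antisymmetric,
$$\partial_t\rho^o+\Div(\rho^ou)=\Div(\partial_tY+u\cdot\nabla Y-Y\cdot\nabla u),\qquad\Div(\rho u^o)=-\Div(\Omega\nabla\rho).$$
Both fluxes on the right are $O(\lambda^{-1})$, the first because the phases are transported by $u$. Also $\rho^cu'=O(\tau)$. As the supports of the $a_j$ are disjoint,
$$\rho^ou^o=w\sum_ja_j^2M_j+\sum_j[a_j^2(\theta^2-w)]_\lambda M(\nabla\Phi_j)+O(\tau)+O(\lambda^{-1}).$$
By lemma \ref{osc}(a), the second sum is a divergence-free field up to $O(\lambda^{-1})$. Finally
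$$\partial_t\rho^c=-\Div\Big(w\sum_ja_j^2M_j-(1-\rho^2)b+O(\tau)\Big).$$
Adding these identities to the equation for $\rho$, we obtain $\partial_t\rho'+\Div(\rho'u'+R')=0$ with $R'=E+O(\tau)+O(\lambda^{-1})$.
\end{proof}

\section{H-principle for smooth flows}\label{sec:HP}

The following proposition trades a flux error for a force, with a constant that does not involve any derivative of the state. It is the main step of the paper.

\begin{prop}[Control of the lanes]\label{lanes}
Let $(\rho,u,R,g)$ be a state with $|\rho|\leq1-\eta$. Let $n\geq1$ be an integer, $\alpha=1/n$ and $\eps>0$. For every sufficiently small $\kappa\geq0$ there is a smooth solution $(\tilde\rho,\tilde u)$ of \eqref{IPM1}--\eqref{IPM3}, with a force $\tilde g$ and with a datum independent of $\kappa$, such that
\begin{equation}\label{lanesest}
|\tilde\rho|\leq1-\frac\eta2,\qquad\dd(\tilde\rho,\rho)\leq\eps,\qquad|\tilde g-g|\leq C\Big(\alpha+\frac{|R|}{\alpha\eta}\Big)
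\end{equation}
pointwise, where $C$ is an absolute constant. Moreover:
\begin{enumerate}[(i)]
\item If $\Dom=\T^d$ and $\rho(0)$ is stratified, then $\tilde\rho(0)$ is stratified and $\int(1-|\tilde\rho(0)|)\leq\eta$.
\item Along a suitable sequence $\kappa\downarrow0$ one can have all of the above together with $\|\tilde\rho(T)-\rho(T)\|_\infty\leq\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
In steps 1--5 we take $\kappa=0$. The parameters are chosen in the order $\tau,\delta,\mu_1,\dots,\mu_L$, each $\mu_k$ being a large integer.

\textbf{Step 1. Splitting of the flux.} Let $X_t$ be the flow of $u$ and $\gamma=1-\eta/2$. In the Lagrangian variable $y$ put
$$r(y,t)=\gamma^{-1}\rho(X_t(y),t),\qquad F(y,t)=\gamma^{-1}(DX_t)^{-1}R(X_t(y),t).$$
Then $|r|\leq1-\eta/2$. Since $X_t$ preserves volume, $\partial_tr+\Div F=0$.

Consider the almost vertical normals $\xi^0=ne$ and $\xi^1=ne+e_1$, for which $|M(\xi^j)|\leq\alpha$. Every vector splits as $G=G^0+G^1$, where $G^1=(G\cdot e)(e-ne_1)$. We have $G^j\cdot\xi^j=0$ and $|G^j|\leq3n|G|$.

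Let $L$ be even, $\tau=T/L$, $t_k=k\tau$ and $I_k=[t_{k-1},t_k]$. For odd $k$ and $j=0,1$, with $s=t_{k-1}$, define
$$G=DX_s\,\frac1\tau\int_s^{s+2\tau}F\dif t,\qquad F_{k+j}=(DX_s)^{-1}G^j,\qquad\Phi_{k+j}=\xi^j\cdot X_s.$$
Then $F_k\cdot\nabla\Phi_k=0$ for all $k$. Put $r_0=r(0)$ and $r_k=r_{k-1}-\tau\Div F_k$. For even $k$ we have $r_k=r(t_k)$ exactly. Consequently, for $t\in I_k$,
\begin{equation}\label{split}
|r_{k-1}-r(t)|+|r_k-r(t)|=O(\tau),\qquad|DX_tF_k|\leq Cn|R(X_t,t)|+O(\tau).
\end{equation}
For $t\in I_k\cup I_{k+1}$ the Eulerian phase $\Psi_k=\Phi_k\circ X_t^{-1}$ has gradient $\xi^j+O(\tau)$, with $j$ alternating between $0$ and $1$. We fix $\tau$ so small that:
\begin{itemize}
\item the terms $O(\tau)$ in \eqref{split} are much smaller than $\eps$ and $\alpha\eta$, so in particular $|r_k|\leq1-\eta/4$;
\item $|M(\nabla\Psi_k)|\leq2\alpha$ and $|\nabla\Psi_k|\geq\frac12$ on $I_k\cup I_{k+1}$;
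\item $\nabla\Phi_{k-1}$ and $\nabla\Phi_k$ are uniformly linearly independent.
\end{itemize}
By the last property, for $k\geq2$ there is a smooth field $B_k(y)$ with
$$B_k\cdot\nabla\Phi_k=0,\qquad B_k\cdot\nabla\Phi_{k-1}=1.$$

\textbf{Step 2. The flow.} Divide $I_k$ into its first half $I_k'$ and its second half $I_k''$. On each half let $\omega(t)$ increase smoothly from $0$ to $1$, with $\dot\omega\leq4/\tau$ and with $\dot\omega=0$ near the endpoints. Let $h$ be a smooth odd function on $\T$ with $h(\psi)=-\psi$ for $|\psi|\leq\frac12-\delta$, and let $H'=h$. Define
\begin{align*}
A_k&=\mu_{k-1}^{-1}\,\dot\omega\,H\big(\phi-\mu_{k-1}\Phi_{k-1}(y)\big)B_k&&\text{on }I_k',\ k\geq2,\\
A_k&=\tau\dot\omega\,\Sigma\big(\zeta(r^\omega,\phi)\big)F_k&&\text{on }I_k'',
\end{align*}
where $r^\omega=(1-\omega)r_{k-1}+\omega r_k$. On $I_1'$ we put $A_1=0$. In all cases $A_k\cdot\nabla\Phi_k=0$.

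On $I_k$ let $v$ be the field of lemma \ref{osc}(a) for $A_k$, $\Phi_k$ and $\lambda=\mu_k$. It is smooth on $[0,T]$. Let $\tilde r$ be transported by $v$, starting from $P(r_0,\mu_1\Phi_1)$. Then
$$\tilde\rho=\gamma\,\tilde r\circ X_t^{-1},\qquad\tilde u=u+(DX_t\,v)\circ X_t^{-1}$$
solve \eqref{IPM1} and \eqref{IPM2} exactly, and $|\tilde\rho|\leq\gamma$. The datum is $\gamma P(\rho(0)/\gamma,n\mu_1x_d)$. This gives (i) for $\delta$ small and $\mu_1$ large.

Let $\Theta_k$ solve \eqref{cell} on $I_k$ with $A=A_k$ and with the data
$$\Theta_1(0)=P(r_0,\phi),\qquad\Theta_k(t_{k-1})=\tilde r(y,t_{k-1})\quad(k\geq2).$$
Both $A_k$ and $\Theta_k$ depend on $\mu_1,\dots,\mu_{k-1}$ but not on $\mu_k$, and $|\Theta_k|\leq1$. By lemma \ref{twoscale},
\begin{equation}\label{wkb}
\tilde r=\Theta_k(y,t,\mu_k\Phi_k)+O(\mu_k^{-1})\qquad\text{on }I_k.
\end{equation}
On $I_k''$ we measure the distance to the ideal lanes by
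$$\mathcal E_k(t)=\sup_y\int_\T|\Theta_k(y,t,\phi)-P(r^\omega(y,t),\phi)|\dif\phi.$$
Let $\mathcal E_k^{\rm in}$ and $\mathcal E_k^{\rm out}$ be its values at the beginning and the end of $I_k''$. Note that $\mathcal E_1^{\rm in}=0$.

\textbf{Step 3. Sliding the lanes.} On $I_k''$ put $f=\tau\dot\omega F_k$, so that $\partial_tr^\omega=-\Div f$. Let $\zeta=\zeta(r^\omega,\phi)$ and $J=1+r^\omega\sigma(\zeta)\in[\eta/4,2]$. From \eqref{label},
$$\partial_t\zeta=\frac{\Sigma\,\Div f}J,\quad\partial_\phi\zeta=\frac1J,\quad\partial_\phi A_k=\frac{\sigma f}J,\quad\nabla_y\cdot A_k=\Sigma\,\Div f+\sigma f\cdot\nabla_y\zeta.$$
It follows that $\mathsf D\zeta=0$. Hence the difference $\Theta_k-P(r^\omega,\phi)$ is constant along the characteristics of $\mathsf D$. In the coordinates $(y,\zeta)$ these keep $\zeta$ fixed and solve $\dot y=\sigma f/(1+r^\omega\sigma)$.

All labels with $\sigma(\zeta)=1$ therefore share one flow in $y$. At any point and time, the integral of the absolute difference over these labels equals the same integral at some other point at the initial time. It is thus at most $4\mathcal E_k^{\rm in}/\eta$. The same holds for the labels with $\sigma(\zeta)=-1$, and the remaining labels have measure at most $4\delta$. Since $J\leq2$,
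\begin{equation}\label{slide}
\mathcal E_k(t)\leq\frac{16}\eta\,\mathcal E_k^{\rm in}+16\delta\qquad\text{on }I_k''.
\end{equation}

\textbf{Step 4. Winding the lanes.} On $I_k'$, $k\geq2$, write
$$\mu=\mu_{k-1},\qquad\varphi=\mu\Phi_{k-1}(y),\qquad\psi=\phi-\varphi,\qquad\Theta^-=\Theta_{k-1}(t_{k-1}).$$
The profile $\Theta^-$ does not depend on $\mu$. From the definition of $A_k$ and $B_k$,
$$\mathsf Dy=\mu^{-1}\dot\omega\,h(\psi)B_k,\qquad\mathsf D\varphi=\dot\omega\,h(\psi),\qquad\mathsf D\psi=-\mu^{-1}\dot\omega\,H(\psi)\Div B_k.$$
So the function $Q=\Theta^-(y,\varphi-\omega h(\psi))$ satisfies $\mathsf DQ=\dot\omega\,O(\mu^{-1})$. At time $t_{k-1}$ it equals $\Theta_k+O(\mu^{-1})$, by \eqref{wkb} for $k-1$. Therefore
\begin{equation}\label{wind}
\Theta_k=Q+O(\mu^{-1})\qquad\text{on }I_k'.
\end{equation}

This has two consequences. First, when $\omega=1$ we have $\varphi-h(\psi)=\phi$ in $\T$, except for a set of $\phi$ of measure $2\delta$. There $Q=\Theta^-(y,\phi)$, so the old profile has been transferred to the new phase. For $\mu$ large we get
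$$\mathcal E_k^{\rm in}\leq\mathcal E_{k-1}^{\rm out}+5\delta.$$
Together with \eqref{slide} this gives
\begin{equation}\label{Ebound}
\mathcal E_k(t)\leq C_{L,\eta}\,\delta\qquad\text{for all }k\text{ and }t\in I_k''.
\end{equation}
We fix $\delta$ so that $(C_{L,\eta}+4)\delta$ is much smaller than $\eps$ and $\alpha$.

Second, during the winding the mean of $\Theta_k$ oscillates only in the old phase:
\begin{equation}\label{meanwind}
\av{\Theta_k}=\Theta'(y,t,\varphi)+O(\mu^{-1}),\qquad\Theta'(y,t,\cdot)=\int_\T\Theta^-(y,\,\cdot-\omega h(\psi))\dif\psi.
\end{equation}
The profile $\Theta'$ does not depend on $\mu$, and $\av{\Theta'}=\av{\Theta^-}$.

\textbf{Step 5. The force.} Put $S_k=\Theta_k-\av{\Theta_k}$. Put $S_k'=\Theta'-\av{\Theta'}$ on $I_k'$ for $k\geq2$, and $S_k'=0$ otherwise. By \eqref{split}, \eqref{wkb}, \eqref{Ebound} and \eqref{meanwind}, on $I_k$ we have
\begin{equation}\label{decomp}
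\tilde r-r=S_k(y,t,\mu_k\Phi_k)+S_k'(y,t,\mu_{k-1}\Phi_{k-1})+\mathcal R,
\end{equation}
where $|\mathcal R|\leq\frac12\min(\eps,\alpha)$ if the frequencies are large. The profiles $S_k$ and $S_k'$ have mean zero, are bounded by $2$, and do not depend on the frequency at which they are evaluated.

We pass to the variable $x$ and apply lemma \ref{osc}(b) with the phases $\Psi_k$ and $\Psi_{k-1}$. For large frequencies it gives, at all times,
$$\|\tilde\rho-\rho\|_{-1}\leq\tfrac34\eps,\qquad\|\tilde\rho-\rho\|_*<9\alpha.$$
Each $\mu_k$ has been subject to finitely many conditions. All of them come from the intervals $I_k$ and $I_{k+1}'$, and they involve only parameters chosen earlier. So the choice is consistent.

The map $t\mapsto\tilde\rho-\rho$ is continuous into $L^\infty$. A finite partition of unity in time therefore yields a smooth $\pi(x,t)$ with $|(\tilde\rho-\rho)e+\nabla\pi|\leq10\alpha$. Darcy's law holds for $(\tilde\rho,\tilde u)$ with pressure $p+\pi$ and force
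$$\tilde g=g+(\tilde u-u)+(\tilde\rho-\rho)e+\nabla\pi.$$
It remains to bound $\tilde u-u$, which is $DX_t\,\partial_\phi A_k+O(\mu_k^{-1})$. On $I_k'$ the first term is $O(\mu_{k-1}^{-1})$. On $I_k''$ it is at most $16|DX_tF_k|/\eta$. Now \eqref{split} gives \eqref{lanesest} for $\kappa=0$.

\textbf{Step 6. Diffusion.} Let $\rho^\kappa$ solve the linear equation \eqref{IPM1} with the velocity $\tilde u$ and the datum $\tilde\rho(0)$. By the maximum principle, $|\rho^\kappa|\leq\gamma$ and $|\rho^\kappa-\tilde\rho|\leq\kappa T\|\Delta\tilde\rho\|_\infty$. The pair $(\rho^\kappa,\tilde u)$ obeys Darcy's law with the force $\tilde g+(\rho^\kappa-\tilde\rho)e$. This proves \eqref{lanesest} for all small $\kappa$.

To obtain (ii) we modify the last interval. Take $\kappa=\nu\mu_L^{-2}$, with $\nu$ fixed below. On $I_L$ perform the winding during an initial subinterval of length $\tau'\leq\tau/2$, and set $A_L=0$ afterwards. Let $\tilde\rho$ now solve \eqref{IPM1} with diffusion, and let $\Theta_L$ solve
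\begin{equation}\label{celldiff}
\mathsf D\Theta_L=\nu\,a(y,t)\,\partial_\phi^2\Theta_L,\qquad a=|\nabla\Psi_L|^2\circ X_t\geq\tfrac14,
\end{equation}
with the same datum as before. The solution is smooth, as one sees from its representation by a stochastic flow with smooth coefficients.

Up to time $t_{L-1}$ the diffusion changes $\tilde\rho$ by $O(\mu_L^{-2})$. On $I_L$ the function $\gamma\Theta_L(X_t^{-1},t,\mu_L\Psi_L)$ solves \eqref{IPM1} up to $O(\mu_L^{-1})$. So \eqref{wkb} persists by the maximum principle. The derivative $\partial_\phi^2Q$ is bounded independently of $\mu_{L-1}$ and $\tau'$. Hence the maximum principle for \eqref{celldiff} gives \eqref{wind} with an additional error $C'\nu\tau'$, where $C'$ is independent of $\nu$, $\tau'$ and $\mu_{L-1}$. After the winding, \eqref{celldiff} is a heat equation in $\phi$ for each $y$. It preserves $\av{\Theta_L}$, which is as close to $r_{L-1}$ as before.

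We choose $\nu$ so large that this heat equation makes $|S_L(T)|\leq\delta$. Then we choose $\tau'$ with $C'\nu\tau'\leq\delta$, and finally $\mu_{L-1}$ and $\mu_L$. The decomposition \eqref{decomp} and the rest of step 5 hold as before, and at $t=T$ all the terms in \eqref{decomp} are uniformly small. Since $\mu_L$ can be any large integer and $L\geq2$, we get a sequence $\kappa\downarrow0$ with a fixed datum.
\end{proof}

Combining the two levels we obtain the h-principle.

\begin{thm}[H-principle]\label{HP}
For every $0<\eta\le\frac12$ there is $\eta''>0$ with the following property. Let $(\rho,u,m)$ be an $\eta$-strict subsolution with force $g$, defined on an open time interval containing $[t_0,T]$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\rho$ and $g$ are uniformly continuous, $u$ and $g$ are bounded, and $q=\infty$;
\item $\Dom=\T^d$ and $g\in L^q$, with $2\leq q<\infty$.
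\end{enumerate}
Then, given $\eps>0$, for all small $\kappa\geq0$ there is a smooth solution on $[t_0,T]$, with a datum independent of $\kappa$, such that
$$|\tilde\rho|\leq1-\eta'',\qquad\dd(\tilde\rho,\rho)\leq\eps,\qquad\|\tilde g-g\|_{L^q}\leq\eps.$$
If $\Dom=\T^d$ and $\rho$ is stratified, then $\tilde\rho(t_0)$ is stratified and $\int(1-|\tilde\rho(t_0)|)\leq\eta$. In case (a) one can add, along a sequence $\kappa\downarrow0$, that $\|\tilde\rho(T)-\rho(T)\|_\infty\leq\eps$.
\end{thm}

\begin{proof}
By \eqref{hull} we have $|\rho|\leq1-\eta$ and $m=\rho u+(1-\rho^2)b$ with $|b+\frac e2|\leq\frac12-\eta$. Mollify in space and time at scale $\ell$. We obtain a state $(\rho_\ell,u_\ell,R_\ell,g_\ell)$ with $R_\ell=(1-\rho_\ell^2)b_\ell+E_\ell$, where
$$E_\ell=\big((\rho u)_\ell-\rho_\ell u_\ell\big)+\big(((1-\rho^2)b)_\ell-(1-\rho_\ell^2)b_\ell\big).$$
The bounds on $\rho$ and $b$ are preserved, by convexity. In case (a), $E_\ell\to0$ uniformly, since $\rho$ is uniformly continuous and $u,b$ are bounded. In case (b), $u\in L^q$ by the Calder\'on--Zygmund inequality, so $E_\ell\to0$ in $L^q$. In both cases $\dd(\rho_\ell,\rho)\to0$ and $g_\ell\to g$ in $L^q$.

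Apply proposition \ref{levelone} with accuracy $\eps'$, and then proposition \ref{lanes} with $\eta'$ in place of $\eta$. We get a solution with $\eta''=\eta'/2$ and
$$|\tilde g-g_\ell|\leq\eps'+C\alpha+\frac{C}{\alpha\eta'}\big(|E_\ell|+\eps'\big).$$
Since $\eta'$ depends only on $\eta$, we can choose first $\alpha$ and then $\ell$ and $\eps'$. The last two claims follow from (i) and (ii) in proposition \ref{lanes}, because proposition \ref{levelone} does not change the density at the initial and final times.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Any subsolution can be made strict by slowing it down. For $0<\gamma<1$ let $t'=\frac{1-\gamma}2T+\gamma t$ and define
\begin{equation}\label{slow}
(\rho_\gamma,u_\gamma,g_\gamma)(t)=\gamma\,(\rho,u,g)(t'),\qquad m_\gamma(t)=\gamma^2m(t')-\tfrac{1-\gamma^2}2e.
\end{equation}
These functions are defined on an open interval containing $[0,T]$, and they satisfy the linear equations. Moreover
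$$m_\gamma-\rho_\gamma u_\gamma+\tfrac{1-\rho_\gamma^2}2e=(\gamma^2-\rho_\gamma^2)\big(b+\tfrac e2\big).$$
So they form a $\frac{1-\gamma^2}2$-strict subsolution, and $\dd(\rho_\gamma,\rho)\to0$ as $\gamma\uparrow1$.

\begin{proof}[Proof of theorem \ref{thm1}]
The subsolution \eqref{slow} only involves times $t'$ bounded away from $0$, so theorem \ref{HP}(a) applies to it. If $|\rho(0)|=1$ and $K$ is compact, then
\begin{equation}\label{strong}
\int_K|\tilde\rho(0)-\rho(0)|=\int_K\big(\rho(0)-\tilde\rho(0)\big)\rho(0),
\end{equation}
which tends to zero by weak* convergence.
\end{proof}

From now on $\Dom=\T^d$. Then \eqref{IPM2} and \eqref{IPM3} say that $u=\Leray(g-\rho e)$, where $\Leray$ is the Leray projector.

\begin{lema}\label{fixedkappa}
Let $\kappa>0$, $|\rho_0|\leq1$ and $g\in L^2$. The system has a unique solution $\rho=\Sol_\kappa(\rho_0,g)$ with $|\rho|\leq1$ and $\rho\in C_tL^2\cap L^2_tH^1$. It satisfies
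\begin{equation}\label{energy}
\|\rho(t)\|_{L^2}^2+2\kappa\int_0^t\|\nabla\rho\|_{L^2}^2=\|\rho_0\|_{L^2}^2.
\end{equation}
If the data converge weakly* and the forces converge in $L^2$, then the solutions converge in $\Y$, and their values at time $T$ converge in $L^2$.
\end{lema}
\begin{proof}
For existence, mollify $g$ and the operator $\Leray$, solve by Schauder's fixed point theorem, and pass to the limit with the maximum principle, \eqref{energy} and the Aubin--Lions lemma. The difference $\theta$ of two solutions satisfies
$$\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\theta\|_{L^2}^2+\kappa\|\nabla\theta\|_{L^2}^2\leq\|\Leray(\theta e)\|_{L^2}\|\nabla\theta\|_{L^2},$$
so uniqueness follows from Gr\"onwall's lemma.

Solutions $\rho_n$ with convergent data and forces are precompact in $L^2_{t,x}$ by the Aubin--Lions lemma, and in $\Y$ by the Arzel\`a--Ascoli theorem. Uniqueness identifies the limit $\rho$. Along a subsequence, $\limsup\|\rho_n(T)\|_{L^2}\leq\lim\|\rho_n(t)\|_{L^2}=\|\rho(t)\|_{L^2}$ for almost every $t$. Letting $t\uparrow T$ gives the last claim.
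\end{proof}

For part (c) of theorem \ref{thm2} we add a slip term. Given a smooth $\beta:\T^d\to\Ball$, consider
\begin{equation}\label{slip}
\partial_t\rho+\Div\big(\rho u+(1-\rho^2)\beta\big)=\kappa\Delta\rho,\qquad u=\Leray(g-\rho e).
\end{equation}
The constants $\pm1$ solve the first equation, so solutions with $|\rho|\leq1$ exist as above. They satisfy \eqref{energy} up to an error of at most $C_\beta t$. The next lemma is essentially contained in \cite{Sz12}.

\begin{lema}\label{closure}
Let $\rho_n$ solve \eqref{slip} with datum $\rho_0$, diffusivities $\kappa_n\downarrow0$ and forces $g_n\to g$ in $L^2$. A subsequence converges in $\Y$ to some $\rho\in\Sub(\rho_0,g)$. If $\rho_n^2\rightharpoonup\rho^2+w$, the flux can be taken to be
$$m=\rho u+R+(1-\rho^2-w)\beta,\qquad R\in w\Ball.$$
\end{lema}
\begin{proof}
The fluxes are bounded in $L^2$ and $\kappa_n\nabla\rho_n\to0$ in $L^2$, so a subsequence converges in $\Y$. Put $\theta_n=\rho_n-\rho$ and $v_n=-\Leray(\theta_ne)$. Then $u_n-u-v_n\to0$ in $L^2$. Along a further subsequence $\theta_n^2\rightharpoonup w$ and $\theta_nv_n\rightharpoonup R$, with $0\leq w\leq1-\rho^2$. This gives the formula for $m$.

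At each time $\theta_n\rightharpoonup0$, the field $v_n$ is divergence-free, and $v_n+\theta_ne$ is a gradient. By the div-curl lemma \cite{Tartar} and dominated convergence in time,
$$|2v_n+\theta_ne|^2-\theta_n^2=4v_n\cdot(v_n+\theta_ne)\to0$$
in the sense of distributions. We pass to the limit in $2|\theta_n(2v_n+\theta_ne)|\leq\theta_n^2+|2v_n+\theta_ne|^2$ and find $|2R+we|\leq w$. This means $R\in w\Ball$. By convexity, $m-\rho u\in(1-\rho^2)\Ball$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
(a) One implication is lemma \ref{closure} with $\beta=0$. For the other, let $\rho\in\Sub(\rho_0,g)$. Apply theorem \ref{HP}(b) to \eqref{slow} with $\gamma\uparrow1$. We get smooth solutions $(\tilde\rho_n,\tilde u_n)$ with $\kappa_n\downarrow0$, with forces $\tilde g_n\to g$ in $L^q$, and with $\tilde\rho_n\to\rho$ in $\Y$. By \eqref{strong}, $\tilde\rho_n(0)\to\rho_0$ in $L^q$.

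Let $\rho_n$ solve the linear equation \eqref{IPM1} with velocity $\tilde u_n$, diffusivity $\kappa_n$ and datum $\rho_0$. This equation contracts the $L^q$ norm, so $\rho_n-\tilde\rho_n\to0$ in $C_tL^q$, and hence $\rho_n\to\rho$ in $\Y$. Finally $\rho_n=\Sol_{\kappa_n}(\rho_0,g_n)$ with $g_n=\tilde g_n+(\rho_n-\tilde\rho_n)e\to g$.

(b) Let $(U_i)$ be a countable base of the separable space $\Y$. By lemma \ref{fixedkappa} the sets
$$O_{i,n}=\{g\in L^q:\ \Sol_\kappa(\rho_0,g)\in U_i\text{ for some }0<\kappa<1/n\}$$
are open, so their boundaries are closed and nowhere dense. Let $g$ belong to none of these boundaries, which is a residual condition. If $\rho\in\Sub(\rho_0,g)\cap U_i$, then $g\in\overline{O_{i,n}}$ for all $n$ by (a). Hence $g\in O_{i,n}$ for all $n$. So every element of $\Sub(\rho_0,g)$ is a limit point. By (a) there are no others.

(c) The set $\Sub(\rho_0,g)$ is non-empty by lemma \ref{closure}. By (b) it suffices to show that $\Sub(\rho_0,g)=\{\rho\}$ implies $\partial_d\rho_0=0$.

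Fix $t_0<T$. Solve \eqref{slip} from time $t_0$ with datum $\rho(t_0)$, let $\kappa\downarrow0$, and join the limit to $\rho|_{[0,t_0]}$. The result is a subsolution, so its density is again $\rho$. Therefore
$$\Div\big(R+(1-\rho^2-w)\beta\big)$$
does not depend on $\beta$, where $R$ and $w$ are those of lemma \ref{closure} for this $\beta$. For almost every $t>t_0$ the energy estimate gives
$$\|\rho(t)\|_{L^2}^2+\int w(t)\leq\|\rho(t_0)\|_{L^2}^2+C_\beta(t-t_0).$$
As $t\downarrow t_0$ along such times, weak continuity forces $\rho(t)\to\rho(t_0)$ in $L^2$ and $w(t)\to0$ in $L^1$. Also $|R|\leq w$. Comparing with $\beta=0$ we obtain $\Div((1-\rho(t_0)^2)\beta)=0$. By linearity this holds for all smooth fields $\beta$, and so $|\rho(t_0)|=1$.

Since $t_0$ was arbitrary, $|\rho|=1$. The solutions $\rho_n$ of \eqref{slip} with $\beta=-e$ and datum $\rho_0$ then converge strongly to $\rho$. They satisfy
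$$\partial_t\rho_n^2+\Div(\rho_n^2u_n)+\tfrac43\partial_d\rho_n^3\leq\kappa_n\Delta\rho_n^2.$$
In the limit we get $\partial_d\rho\leq0$. By periodicity $\partial_d\rho=0$, and hence $\partial_d\rho_0=0$.
\end{proof}

\section{Application to the flat interface}\label{sec:flat}

In this section we prove theorem \ref{thm3}. The datum will contain horizontal lanes at a sequence of scales, one for each diffusivity $\kappa_n$. The force designed for $\kappa_n$ also acts when the diffusivity is smaller, but its effect can then be absorbed by the room in \eqref{hull}. We call the largest admissible $\eta$ in \eqref{hull} at a given time the \emph{margin}. All densities below have mean zero, so the stratified ones have $\Leray(\rho e)=0$. Fix $\eps_0>0$, small in terms of $\eps$.

\textbf{Step 1. The targets.} Let $\bar\rho\in\Sub_\flat$. After averaging the flux horizontally and dropping its horizontal components, we may assume that it is $\bar me$ with $-(1-\bar\rho^2)\leq\bar m\leq0$. By concavity this condition survives mollification in $x_d$. Fix a scale $\ell$ such that $\dd(\bar\rho_\ell,\bar\rho)\leq\eps_0$ for all $\bar\rho\in\Sub_\flat$.

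The functions $\bar\rho_\ell$ are equi-Lipschitz in space and time, so they have a finite $\eps_0$-net in the uniform norm. Apply \eqref{slow} to its elements, now with $t'=\gamma(t-t_1)$, where $t_1>0$ and $1-\gamma$ are small. We obtain strict, Lipschitz, stratified subsolutions $\rho^1,\dots,\rho^I$ with zero force. They are defined from $t_1$ to beyond $T$, and they share the smooth value $a_0$ at $t_1$. If they are extended by $a_0$ to earlier times, each $\bar\rho_\ell$ is uniformly within $2\eps_0$ of one of them.

\textbf{Step 2. Absorbing a force.} Let $(\rho,0,m)$ be a Lipschitz stratified subsolution with zero force, and let $G$ be a smooth force. Put
$$u=\Leray G,\qquad R_G=-\nabla\Delta^{-1}(u\cdot\nabla\rho).$$
Then $(\rho,u,m+\rho u+R_G)$ solves the linear equations with force $G$. The operator $\Leray$ is bounded on $L^{2d}$, and $\nabla\Delta^{-1}$ maps $L^{2d}$ to $L^\infty$. So the margin at time $t$ decreases by at most
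\begin{equation}\label{absorb}
\|R_G(t)\|_\infty\leq C_0\|\nabla\rho(t)\|_\infty\|G(t)\|_\infty.
\end{equation}

\textbf{Step 3. The induction.} Let $t_n=2^{1-n}t_1$, and let $i(n)$ run cyclically through $1,\dots,I$. At the start of stage $n$ we have:
\begin{itemize}
\item smooth stratified functions $a_0,\dots,a_{n-1}$;
\item extensions of the $\rho^i$ to $t\geq t_n$ as strict, Lipschitz, stratified subsolutions with zero force, such that $\rho^i(t_j)=a_{j-1}$ for $j\le n$;
\item smooth forces $g_1,\dots,g_{n-1}$, with $g_j=0$ for $t\leq t_j$.
\end{itemize}
For the moment, extend $\rho^i$ to $t<t_n$ by $a_{n-1}$, with the constant flux $-\frac12\min(1-a_{n-1}^2)e$. This keeps it strict. Let $\eta_n\leq2^{-n}$ be a positive lower bound for the margins of these subsolutions, and let $L_n$ bound $|\nabla\rho^i|$. We shall ensure that
\begin{equation}\label{gn}
\|g_n\|_\infty\leq2^{-n}\min\Big(\eps,\frac{\eta_n}{2C_0L_n}\Big).
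\end{equation}
Let $G=g_1+\dots+g_{n-1}$. At a time when $g_j\neq0$, the margin is at least $\eta_j$ and $|\nabla\rho^i|\leq L_j$. By \eqref{absorb} and \eqref{gn}, the force $G$ uses at most half of the margin at each time. So $\rho^{i(n)}$ is the density of an $\frac{\eta_n}2$-strict subsolution with force $G$.

Apply theorem \ref{HP}(a) on $[t_n,T]$, including its last assertion, with an accuracy $\eps_n$ to be chosen. After subtracting a small constant from the solution, which is absorbed in the force, we may assume that it has mean zero. Let $a_n$ be its datum. It is smooth and stratified, and
$$\|a_n-a_{n-1}\|_{-1}\leq2\eps_n,\qquad|a_n|\leq1-\tfrac12\eta'',\qquad\int(1-|a_n|)\leq2^{-n},$$
where $\eta''>0$ does not depend on $\eps_n$.

Horizontal averaging shows that $a_n-a_{n-1}=\partial_dU$ with $\|U\|_\infty\leq C\eps_n$. On $[t_{n+1},t_n]$ define every $\rho^i$ by linear interpolation from $a_n$ to $a_{n-1}$. As flux we take $(U/t_{n+1}-c_n)e$, where $c_n$ is half the minimum of $1-(\rho^i)^2$ on this interval. The constant $c_n$ has a positive lower bound independent of $\eps_n$. So this is a strict subsolution if $\eps_n$ is small.

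Now start from $a_n$ at time $0$. On $[0,t_n]$ let the density evolve by the heat equation. It stays stratified, so this is a solution with $u=0$ and zero force. At time $t_n$ it differs from $a_n$ by $O(\kappa)$. On $[t_n,T]$ continue with the velocity given by theorem \ref{HP}. As in step 6 of the proof of proposition \ref{lanes}, the discrepancy $O(\kappa)$ is absorbed in the force. We fix a sufficiently small $\kappa_n\leq1/n$ from the sequence in that theorem.

The resulting force differs from $G$ only for $t\geq t_n$, and by at most $C\eps_n$. Multiply the difference by a smooth cutoff that rises from $0$ to $1$ in a very short interval after $t_n$, and call the result $g_n$. It satisfies \eqref{gn} if $\eps_n$ is small. By lemma \ref{fixedkappa}, the solution $\hat\rho_n=\Sol_{\kappa_n}(a_n,G+g_n)$ satisfies
\begin{equation}\label{stage}
\sup_{t\leq t_n}\|\hat\rho_n-a_n\|_{-1}+\sup_{t\geq t_n}\|\hat\rho_n-\rho^{i(n)}\|_{-1}+\|\hat\rho_n(T)-\rho^{i(n)}(T)\|_{L^2}\leq C\eps_n.
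\end{equation}
This completes stage $n$.

\textbf{Step 4. The limit.} Each $\eps_n$ may be taken as small as we wish in terms of the previous stages, and we require $\sum\eps_n\leq\eps_0$. Then $g=\sum g_n$ is continuous with $\|g\|_\infty\leq\eps$, and $a_n$ converges in $\|\cdot\|_{-1}$ to a stratified $\rho_0$. By lemma \ref{fixedkappa} we can make the later $\eps_j$ so small that, for every $n$:
\begin{itemize}
\item $\Sol_{\kappa_n}(\rho_0,g)$ is within $\eps_0$ of $\hat\rho_n$, both in $\Y$ and in $L^2$ at time $T$;
\item $|\int(\rho_0-a_n)a_n|\leq2^{-n}$.
\end{itemize}
The second property gives $\int|\rho_0|\geq\int a_n^2-2^{-n}\to1$, so $|\rho_0|=1$. Since $\|\rho_0-\rho_\flat\|_{-1}\leq C\eps_0$, identity \eqref{strong} gives $\|\rho_0-\rho_\flat\|_{L^1}\leq\eps$ for $\eps_0$ small.

Given $\bar\rho\in\Sub_\flat$, choose $i$ as in step 1 and consider the indices $n$ with $i(n)=i$. All the $a_j$ lie within $2\eps_0$ of $a_0$ in $\|\cdot\|_{-1}$. Hence \eqref{stage} yields, for $\rho^{\kappa_n}=\Sol_{\kappa_n}(\rho_0,g)$,
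$$\dd(\rho^{\kappa_n},\bar\rho)\leq C\eps_0,\qquad\|\rho^{\kappa_n}(T)\|_{L^2}\leq\|\bar\rho_\ell(T)\|_{L^2}+C\eps_0\leq\|\bar\rho(T)\|_{L^2}+C\eps_0.$$
The lower bound on the dissipation follows from \eqref{energy}, since $\|\rho_0\|_{L^2}=1$. This proves theorem \ref{thm3}.\qed

\begin{thebibliography}{99}\small

\bibitem{CCF21} \'A. Castro, D. C\'ordoba, D. Faraco, \emph{Mixing solutions for the Muskat problem}, Invent. Math. 226 (2021).

\bibitem{CFG} \'A. Castro, D. Faraco, B. Gebhard, \emph{Entropy solutions to macroscopic IPM}, arXiv:2309.03637.

\bibitem{CFM19} \'A. Castro, D. Faraco, F. Mengual, \emph{Degraded mixing solutions for the Muskat problem}, Calc. Var. Partial Differential Equations 58 (2019), arXiv:1805.12050.

\bibitem{CFM22} \'A. Castro, D. Faraco, F. Mengual, \emph{Localized mixing zone for Muskat bubbles and turned interfaces}, Ann. PDE 8 (2022).

\bibitem{CCS23} M. Colombo, G. Crippa, M. Sorella, \emph{Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence}, Ann. PDE 9 (2023).

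\bibitem{CFG11} D. C\'ordoba, D. Faraco, F. Gancedo, \emph{Lack of uniqueness for weak solutions of the incompressible porous media equation}, Arch. Ration. Mech. Anal. 200 (2011).

\bibitem{DS13} C. De Lellis, L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013).

\bibitem{FS18} C. F\"orster, L. Sz\'ekelyhidi Jr., \emph{Piecewise constant subsolutions for the Muskat problem}, Comm. Math. Phys. 363 (2018).

\bibitem{Fort} M. K. Fort Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen 2 (1951).

\bibitem{HT} L. Huysmans, E. S. Titi, \emph{Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation}, J. Math. Pures Appl. (2025).

\bibitem{IV15} P. Isett, V. Vicol, \emph{H\"older continuous solutions of active scalar equations}, Ann. PDE 1 (2015).

\bibitem{LVM} P. Luna-Velasco, F. Mengual, \emph{Mixing zone dynamics for the Saffman--Taylor instability with viscosity jump}, arXiv:2610.34504.

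\bibitem{Men22} F. Mengual, \emph{H-principle for the 2-dimensional incompressible porous media equation with viscosity jump}, Anal. PDE 15 (2022).

\bibitem{MO05} G. Menon, F. Otto, \emph{Dynamic scaling in miscible viscous fingering}, Comm. Math. Phys. 257 (2005).

\bibitem{Otto99} F. Otto, \emph{Evolution of microstructure in unstable porous media flow: a relaxational approach}, Comm. Pure Appl. Math. 52 (1999).

\bibitem{Shn94} A. Shnirelman, \emph{Generalized fluid flows, their approximation and applications}, Geom. Funct. Anal. 4 (1994).

\bibitem{Shn99} A. Shnirelman, \emph{On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1999).

\bibitem{Sz12} L. Sz\'ekelyhidi Jr., \emph{Relaxation of the incompressible porous media equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{Tartar} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, Heriot--Watt Symposium IV, Pitman (1979).

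\end{thebibliography}

\end{document}
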